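# A wave-packet proof of the Bohr–Sommerfeld conditions for several commuting Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $k$ commuting semiclassical operators on $\mathbb R^n$ whose joint classical flow is periodic on one regular energy level. Anné and Charbonnel proved that the joint spectrum at distance $O(h)$ from that energy lies within $O(h^2)$ of a lattice determined by actions and Maslov indices. We give a short proof: we carry a wave packet once round a closed orbit and pair it with the eigenfunction. The proof uses only the basic Weyl calculus, Plancherel's theorem and the metaplectic representation.

## 1. Introduction

### 1.1. The theorem

Write $z=(x,\xi)\in\mathbb R^{2n}$, $\omega=d\xi\wedge dx$, $X_a=(\partial_\xi a,-\partial_xa)$ and $\{a,b\}=X_ab$. Let $\operatorname{Op}$ be the semiclassical Weyl quantization and $\mathcal S=\mathcal S(\mathbb R^n)$. For a tempered weight $m$, let $S(m)$ be the space of symbols whose derivatives of all orders are $O(m)$.

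Of an $h$-admissible operator $A(h):\mathcal S\to\mathcal S$ we use only that
$$A(h)=\operatorname{Op}\big(a_0+ha_1+h^2a_2(h)\big)+h^2R(h),\tag{1}$$
where $a_0,a_1,a_2(h)$ are bounded in $S(m)$ and $R(h)$ is uniformly bounded on $L^2$.

Let $Q_1,\dots,Q_k$ be commuting, essentially self-adjoint, $h$-admissible operators, with principal and subprincipal symbols $q_0,q_1:\mathbb R^{2n}\to\mathbb R^k$. The components of $q_0$ Poisson commute and generate a joint flow $\Phi^\tau$, $\tau\in\mathbb R^k$. A point $\lambda\in\mathbb R^k$ is in the joint spectrum when it has a Weyl sequence, that is, unit vectors $u_i$ in the common domain of the closures with $(Q_j-\lambda_j)u_i\to0$ for all $j$.

We keep the convention of [AC, §1.1] on the behaviour at infinity:

- **(H0)** The weight is $m=1+|q_0|^2$, and $\sum Q_j^2$ is $h$-admissible.

This is the condition under which [AC] reduce to bounded symbols, and for symbols in $S(1)$ it is automatic. Section 6 shows that some such condition is necessary. The hypotheses of the theorem are as follows.

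- **(H1)** $E_0$ is a regular value of $q_0$, and some compact neighbourhood of $E_0$ has compact preimage.
- **(H2)** All points of $\Sigma=q_0^{-1}(E_0)$ have the same lattice of periods, $2\pi(\mathbb Ze_1\oplus\dots\oplus\mathbb Ze_k)$.
- **(H3′)** For each period $T$, the number $\delta(T)=\int_0^1T\cdot q_1(\Phi^{tT}z)\,dt$ does not depend on $z\in\Sigma$.
- **(H4)** $\Sigma$ is connected.

Hypothesis (H3) of [AC] is the special case $q_1=0$, in which $\delta=0$.

For a period $T$ and $z\in\Sigma$, put $z_t=(x_t,\xi_t)=\Phi^{tT}z$, $0\le t\le1$. The *action* of this loop is $\alpha(T)=\int_0^1\xi_t\cdot\dot x_t\,dt$. Its *Maslov index* is defined as in [AC, §2.4]. The manifold
$$\Lambda=\{(\Phi^\tau w,w):w\in\Sigma,\ \tau\in\mathbb R^k\}$$
is Lagrangian for $\omega\oplus(-\omega)$. Its tangent planes at the points $(z_t,z)$ form a loop in the Lagrangian Grassmannian $U(2n)/O(2n)$, and $\mu(T)$ is the degree of $\det^2$ on that loop.

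By (H4), neither number depends on $z$. For $\mu$ this is homotopy invariance. For $\alpha$ it is Stokes' formula, since $\omega(X_{T\cdot q_0},\cdot)=-T\cdot dq_0$ vanishes on vectors tangent to $\Sigma$.

Let $\alpha_j,\mu_j,\delta_j$ be the values at $T=2\pi e_j$. Define $\mathbf a\in GL(k)$ by $(\mathbf av)_j=e_j\cdot v$, and put
$$\mathcal L_h=E_0+\mathbf a^{-1}\prod_{j=1}^k\Big(-\frac{\alpha_j}{2\pi}+h\Big(\frac{\delta_j}{2\pi}-\frac{\mu_j}4\Big)+h\mathbb Z\Big).$$

**Theorem.** *Under these hypotheses there are $\eta,C>0$ such that, for all small $h$:*

*(a) the joint spectrum in $\{|\lambda-E_0|\le\eta\}$ consists of finitely many joint eigenvalues of finite multiplicity;*

*(b) each of them satisfies*
$$\operatorname{dist}(\lambda,\mathcal L_h)\le C\big(h^2+|\lambda-E_0|^2\big).$$

In any cube $\prod_j\,]E_{0j}-c_jh,E_{0j}+c_jh[$ the error is $O(h^2)$. This gives the main theorem of [AC] (Theorem 1) and its extension to (H3′) (Theorem 2). It also gives their estimate in windows of size $h^{1-\epsilon}$ (Corollary 3.2). Their separate result on multiplicities (Theorem 3) is not treated here.

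### 1.2. Earlier work

Spectral clustering for periodic flows goes back to Duistermaat–Guillemin [DG], Weinstein [W] and Colin de Verdière, who also treated commuting operators [CV]. In the semiclassical setting, periodicity on an open set of energies was treated by Helffer–Robert [HR] for one operator and by Charbonnel [Ch] for several. For one operator and one energy level, see Brummelhuis–Uribe [BU] and Dozias [D]. For $k=n$, microlocal normal forms give Bohr–Sommerfeld rules to all orders; see Vũ Ngọc [V1] and the recent account [V2].

For general $k$ and a single periodic level, the only proof I know is that of [AC]. It uses:

1. the functional calculus for commuting pseudodifferential operators [Ch];
2. the representation of the $k$-parameter propagator as a global Fourier integral operator [CP];
3. the composition theorem for such operators;
4. an analysis of Maslov bundles under symplectic reduction and coverings;
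5. the Asada–Fujiwara $L^2$ estimate for oscillatory integral operators.

### 1.3. What is new

The contribution is the proof, which uses none of these five ingredients. It needs no stationary phase, and the propagator of the $Q_j$ never appears.

Put $P_j=Q_j-E_{0j}$. On a joint eigenfunction with eigenvalue $O(h)$, a product $P_jP_l$ is $O(h^2)$. So we may add any quadratic form in $P$ to the generator $T\cdot P$ of a closed orbit. For each orbit, linear algebra gives a form that makes the linearized return map the identity. A wave packet then returns to itself, multiplied by the Bohr–Sommerfeld phase, up to a term of size $h^{1/2}$. Periodicity forces that term to be, up to $O(h)$, a sum of operators $P_j$ applied to wave packets. Its pairing with the eigenfunction therefore has relative size $O(h)$, which is the precision required.

The wave-packet ansatz and its first correction are classical; see Hagedorn [H], Ralston [R] and Combescure–Robert [CR]. Paul–Uribe [PU] used packets on closed orbits to construct quasimodes. Combescure–Ralston–Robert [CRR] used them, with complex stationary phase, to prove the trace formula, and there too the metaplectic phase replaces the Maslov bundle. Normalizing periods by taking a function of the Hamiltonians is also classical [HR, Ch]. Anné and Charbonnel mention a modification of the symbols that achieves periodicity near $\Sigma$ but destroys commutativity. Here we normalize only to first order and only on one orbit at a time, so a constant matrix suffices.

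## 2. Notation and standard tools

Put $p=q_0-E_0$ and $\varepsilon=h^{1/2}$. From now on $\lambda$ refers to the spectrum of $P=Q-E_0$. By (H1), the invariant set $\{|p|\le\eta_0\}$ is compact for some $\eta_0>0$. On it the joint flow is complete and preserves volume.

Inner products are linear in the first variable. We write $\hat a$ for the Weyl quantization with $h=1$. The notation $O_{\mathcal S}(r)$ means $r$ times an element of a bounded subset of $\mathcal S$. All bounds below are uniform in $h$, in the eigenfunction, in the base points and in $t\in[0,1]$.

**Weyl calculus** [Z, Ch. 4]. If $a\in S(m_1)$ and $b\in S(m_2)$, then $\operatorname{Op}(a)\operatorname{Op}(b)$ has symbol $ab+\frac h{2i}\{a,b\}+O(h^2)$ in $S(m_1m_2)$. There is no remainder when $a$ is linear. Bounded subsets of $S(1)$ give uniformly bounded operators on $L^2$, and symbols in $C_c^\infty$ give compact operators. If $a$ stays bounded in some $S(m)$ and $f=O_{\mathcal S}(1)$, then $\hat af=O_{\mathcal S}(1)$.

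**Wave packets.** Define unitary operators $W_z$ by
$$W_zf(y)=h^{-n/4}e^{i\xi\cdot(y-x)/h}f\big((y-x)/\varepsilon\big).$$
A change of variables shows that $W_z^{-1}\operatorname{Op}(a)W_z$ is the $h=1$ quantization of $w\mapsto a(z+\varepsilon w)$. Let $a_z^{(j)}$ be the homogeneous term of degree $j$ in the Taylor series of $a$ at $z$. For $z$ in a compact set and $a$ bounded in $S(m)$, the Taylor remainder of order $N$ is $\varepsilon^N$ times a symbol bounded in some $S(\langle w\rangle^{N'})$. Hence, for $f=O_{\mathcal S}(1)$ and $N\ge0$,
$$\operatorname{Op}(a)W_zf=W_z\Big(\sum_{j<N}\varepsilon^j\,\widehat{a_z^{(j)}}f+O_{\mathcal S}(\varepsilon^N)\Big).\tag{2}$$
If $\dot z_t=X_H(z_t)$, direct differentiation gives
$$ih\,\partial_tW_{z_t}f=W_{z_t}\Big(\xi_t\cdot\dot x_t+\varepsilon\widehat{H^{(1)}_{z_t}}\Big)f.\tag{3}$$
For $w=(w',w'')$, the operator $W_z^{-1}W_{z+\varepsilon w}$ is $f\mapsto e^{iw''\cdot y}f(y-w')$, up to a constant phase. Therefore
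$$|z-\zeta|=O(\varepsilon)\quad\Longrightarrow\quad W_z\,O_{\mathcal S}(1)=W_\zeta\,O_{\mathcal S}(1).\tag{4}$$
With $d_h\zeta=(2\pi h)^{-n}d\zeta$, Plancherel's theorem in the momentum variable gives
$$\int|\langle W_\zeta f,u\rangle|^2\,d_h\zeta=\|f\|^2\|u\|^2.\tag{5}$$

Let $\varphi_\beta$, $\beta\in\mathbb N^n$, be the normalized Hermite functions. For real $a\in C_c^\infty$ and $\|u\|=1$,
$$\int a(\zeta)^2\,|\langle W_\zeta\varphi_0,u\rangle|^2\,d_h\zeta=\|\operatorname{Op}(a)u\|^2+O(h).\tag{6}$$
Indeed, the projection onto $W_\zeta\varphi_0$ has Weyl symbol $2^ne^{-|z-\zeta|^2/h}$. So the left side is $\langle\operatorname{Op}(b)u,u\rangle$, where $b=a^2*(\pi h)^{-n}e^{-|\cdot|^2/h}=a^2+O(h)$ in $S(1)$.

**The metaplectic representation** [F, Ch. 4]. The metaplectic group is a double cover of $Sp(2n,\mathbb R)$ that acts unitarily on $L^2$ and smoothly on $\mathcal S$. Let $K_t$ be a smooth family of real quadratic forms, with linear Hamiltonian flow $S_t$. The continuous lift $U_t$ of $S_t$ with $U_0=I$ satisfies
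$$i\dot U_t=\hat K_tU_t,\qquad \hat a\,U_t=U_t\,\widehat{a\circ S_t}.\tag{7}$$
Taking $a$ polynomial shows that $U_tO_{\mathcal S}(1)=O_{\mathcal S}(1)$ as long as $S_t$ stays bounded. The group $\pi_1(Sp(2n,\mathbb R))\cong\mathbb Z$ is generated by the flow of $\pi(x_1^2+\xi_1^2)$, $0\le t\le1$.

## 3. Discreteness and concentration

This step is the usual elliptic estimate. It does not use periodicity.

**Lemma 1.** *Part (a) of the theorem holds. Moreover, there are $D,c>0$ such that every normalized joint eigenfunction $u$ with $|\lambda|\le\varepsilon$ satisfies*
$$\int_\Omega|\langle W_\zeta\varphi_0,u\rangle|^2\,d_h\zeta\ge c,\qquad\text{where }\ \Omega=\{\zeta:\operatorname{dist}(\zeta,\Sigma)\le D\varepsilon\}.$$

*Proof.* Take $\chi\in C_c^\infty(\mathbb R^{2n};[0,1])$ equal to $1$ on $\{|p|\le\eta_0\}$. By (H0), $\sum P_j^2$ is admissible with principal symbol $|p|^2$, and $(|p|^2+\chi)^{-1}\in S(1/m)$. Let $G$ be the quantization of this last symbol. Then $G$ and $P_jG$ are uniformly bounded on $L^2$, and
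$$\Big(\sum P_j^2+\operatorname{Op}(\chi)\Big)G=I+O(h).$$
So for $v\in\mathcal S$ and $u$ in the common domain,
$$\langle v,u\rangle=\sum\langle P_jGv,P_ju\rangle+\langle Gv,\operatorname{Op}(\chi)u\rangle+O(h)\|v\|\|u\|.$$
Take the supremum over $\|v\|=1$. For $h$ and $\eta$ small and $|\lambda|\le\eta$, we obtain
$$\|u\|\le C\sum\|(P_j-\lambda_j)u\|+C\|\operatorname{Op}(\chi)u\|.\tag{8}$$

Since $\operatorname{Op}(\chi)$ is compact, (8) shows that a Weyl sequence at such a $\lambda$ has a nonzero weak limit point. That limit is a joint eigenfunction. An infinite orthonormal sequence of these eigenfunctions would tend weakly to $0$, which (8) also forbids. This proves (a).

Now let $u$ be as in the statement, so that $\|P_ju\|\le\varepsilon$, and put $F(\zeta)=\langle W_\zeta\varphi_0,u\rangle$. By (8), $\|\operatorname{Op}(\chi)u\|\ge1/C$. Also $\operatorname{Op}(\chi p_j)u=\operatorname{Op}(\chi)P_ju+O(h)=O(\varepsilon)$. Hence (6) gives, for some $c>0$,
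$$\int\chi^2|F|^2\,d_h\zeta\ge2c,\qquad\int\chi^2|p|^2|F|^2\,d_h\zeta\le Ch.$$
Since $0$ is a regular value of $p$, we have $\operatorname{dist}(\zeta,\Sigma)\le C|p(\zeta)|$ on $\operatorname{supp}\chi$. So the complement of $\Omega$ contributes at most $C/D^2$ to the first integral. Take $D$ large. ∎

## 4. The return map

Fix a period $T$ and a point $z\in\Sigma$, with orbit $z_t=\Phi^{tT}z$. Put $\ell_j=dp_j(z)$ and $X_j=X_{p_j}(z)$. The linear forms $\ell_j$ are independent and Poisson commute. Their common kernel $V$ is the tangent space of $\Sigma$ at $z$, and its symplectic orthogonal $V^\omega$ is spanned by the $X_j$.

For a real symmetric $k\times k$ matrix $B$, put
$$H=T\cdot p+\tfrac12Bp\cdot p,\qquad\sigma=(T+Bp)\cdot q_1.$$
Since $p$ is conserved, the flow of $H$ near $\Sigma$ is
$$\Psi^t(w)=\Phi^{t(T+Bp(w))}(w).\tag{9}$$
On $\Sigma$ it equals $\Phi^{tT}$. The differential $S_t=d\Psi^t(z)$ is the linear flow of the quadratic forms $H^{(2)}_{z_t}$. Let $U_t$ be its metaplectic lift, and define the polynomials
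$$b_t=H^{(3)}_{z_t}+\sigma^{(1)}_{z_t},\qquad c_t=\int_0^tb_s\circ S_s\,ds.$$

**Lemma 2.** *One can choose $B$, bounded uniformly in $z\in\Sigma$, so that:*

*(a) $S_1=I$;*

*(b) $U_1=i^{\mu(T)}I$;*

*(c) $\hat c_1=\sum_j\hat\ell_j\hat d_j$, where the $d_j$ are polynomials of degree at most $2$ with uniformly bounded coefficients.*

*Proof.* (a) The map $S=d\Phi^T(z)$ is symplectic and is the identity on $V$. For $v\in V$ and any $w$,
$$\omega(w-Sw,v)=\omega(w,v)-\omega(Sw,Sv)=0.$$
Thus $I-S$ vanishes on $V$ and takes values in $V^\omega$. It follows that
$$Sw=w-\sum_{j,l}B_{jl}\,\ell_l(w)X_j$$
for a unique real matrix $B$, which depends continuously on $z$.

Insert this in $\omega(Sw,Sw')=\omega(w,w')$, and use $\omega(X_j,\cdot)=-\ell_j$ and $\omega(X_j,X_l)=0$. The result is $\sum(B_{jl}-B_{lj})\ell_l(w)\ell_j(w')=0$, so $B$ is symmetric. With this $B$, differentiating (9) gives
$$S_1w=Sw+\sum_{j,l} B_{jl}\,\ell_l(w)X_j=w.$$

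(b) The map $\Psi^t\times\mathrm{id}$ preserves $\Lambda$. So the tangent plane of $\Lambda$ at $(z_t,z)$ is $(S_t\oplus I)L$, where $L$ is the tangent plane at $(z,z)$. Hence both $\mu(T)$ and $U_1$ depend only on the homotopy class of the loop $S_t$.

We may therefore compute them for the flow of $\nu\pi(x_1^2+\xi_1^2)$, with $\nu\in\mathbb Z$. This is a loop of unitary matrices with determinant $e^{\pm2\pi i\nu t}$, so $\mu(T)=\pm2\nu$. The eigenvalues of $y_1^2-\partial_{y_1}^2$ are odd integers, so $U_1=(-1)^\nu I=i^{\mu(T)}I$.

(c) The polynomial $c_1$ has a linear part and a cubic part. The linear part is the differential at $z$ of $\int_0^1\sigma\circ\Psi^t\,dt$. By (H3′) this function is constant on $\Sigma$. So the linear part vanishes on $V$ and is a combination of the $\ell_j$.

Let $\kappa$ be the cubic part. For small $w$, write $\Psi^t(z+w)=z_t+S_tw_t$. Since $S_t$ is symplectic, Taylor expansion of Hamilton's equations gives
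$$\dot w_t=X_{H^{(3)}_{z_t}\circ S_t}(w_t)+O(|w_t|^3),\qquad w_0=w.$$
In particular $w_t=w+O(|w|^2)$. Integrating and using $S_1=I$, we get
$$\Psi^1(z+w)=z+w+X_\kappa(w)+O(|w|^3).$$
But $\Psi^1$ is the identity on $\Sigma$. Given $v\in V$, take $z+w\in\Sigma$ with $w=sv+O(s^2)$, divide by $s^2$ and let $s\to0$. This gives $X_\kappa(v)=0$. So $\nabla\kappa$ vanishes on $V$, and by Euler's identity so does $\kappa$.

Complete the $\ell_j$ to linear coordinates, using scalar products with an orthonormal basis of $V$. Since $\kappa$ vanishes to second order on $V$, each of its monomials has the form $\ell_j\ell_la$ with $a$ linear. Since $\{\ell_j,\ell_l\}=0$, the product formula gives
$$\widehat{\ell_j\ell_la}=\hat\ell_j\,\widehat{\ell_la}+\tfrac i2\{\ell_j,a\}\,\hat\ell_l ,$$
where $\{\ell_j,a\}$ is a constant. This is the required form. The coefficients are uniformly bounded because, by compactness of $\Sigma$, so are those of $c_1$, of the coordinate change and of its inverse. ∎

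## 5. Proof of part (b) of the theorem

Every point of $\mathbb R^k$ is within $O(h)$ of $\mathcal L_h$, so we may assume $|\lambda|\le\varepsilon$. Let $u$ be a normalized joint eigenfunction, put $\rho=h+|\lambda|$, and fix a period $T$. We shall prove
$$|e^{i\Theta}-1|\le C\rho^2/h,\qquad\text{where }\ \Theta=\frac{T\cdot\lambda+\alpha(T)}h-\delta(T)+\frac\pi2\mu(T).\tag{10}$$
This implies $\operatorname{dist}(h\Theta,2\pi h\mathbb Z)\le C\rho^2$. Taking $T=2\pi e_1,\dots,2\pi e_k$ then gives (b).

**Step 1. Pairing $u$ with wave packets.** Write $P_j=A_j+h^2R_j$ as in (1), and put $r_0=u$ and $r_j=-R_j^*u$. Then $\|r_j\|=O(1)$, and the eigenvalue equation gives
$$\langle(A_j-\lambda_j)v,u\rangle=h^2\langle v,r_j\rangle\qquad(v\in\mathcal S,\ 1\le j\le k).$$
Define $M\ge0$ by
$$M(\zeta)^2=\sum_{j=0}^k\sum_{\beta\in\mathbb N^n}(1+|\beta|)^{-n-1}\,|\langle W_\zeta\varphi_\beta,r_j\rangle|^2.$$
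By (5), $\int M^2\,d_h\zeta\le C$.

Let $v=W_\zeta f$, with $\zeta$ in a fixed compact set and $f=O_{\mathcal S}(1)$. The Hermite coefficients of $f$ decay rapidly and uniformly, so Cauchy–Schwarz gives $|\langle v,r_j\rangle|\le CM(\zeta)$. Thus
$$\langle v,u\rangle=O(1)M(\zeta),\qquad\langle(A_j-\lambda_j)v,u\rangle=O(h^2)M(\zeta).\tag{11}$$
By (2), $A_lv$ is again of the form $W_\zeta O_{\mathcal S}(1)$. Applying (11) to $v$ and to $A_lv$, we get
$$\langle A_jv,u\rangle=O(\rho)M(\zeta),\qquad\langle A_jA_lv,u\rangle=O(\rho^2)M(\zeta).\tag{12}$$
By (4), the bounds (11) and (12) also hold for $v=W_zO_{\mathcal S}(1)$ whenever $|z-\zeta|=O(\varepsilon)$.

**Step 2. Transport along the orbit.** Fix $\zeta\in\Omega$ and choose $z\in\Sigma$ with $|z-\zeta|\le D\varepsilon$. The orbits $z_t=\Phi^{tT}z$ and $\zeta_t=\Phi^{tT}\zeta$ stay within $O(\varepsilon)$ of each other for $0\le t\le1$. By (4), $W_\zeta\varphi_0=W_zg$ with $g=O_{\mathcal S}(1)$.

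Apply Lemma 2 at $z$, and put
$$\mathbf H=\sum_jT_jA_j+\frac12\sum_{j,l}B_{jl}A_jA_l.$$
Its Weyl symbol is $H+h\sigma+O(h^2)$ in $S(m^2)$. Since $H(z_t)=0$, formula (2) gives, for $f=O_{\mathcal S}(1)$,
$$\mathbf HW_{z_t}f=W_{z_t}\Big[\Big(\varepsilon\widehat{H^{(1)}_{z_t}}+h\sigma(z_t)+h\widehat{H^{(2)}_{z_t}}+h\varepsilon\,\hat b_t\Big)f+O_{\mathcal S}(h^2)\Big].\tag{13}$$

Define the wave packet $v_t=e^{i\theta_t}W_{z_t}g_t$ by
$$g_t=U_t(1-i\varepsilon\hat c_t)g,\qquad\theta_t=\int_0^t\Big(\frac{\xi_s\cdot\dot x_s+T\cdot\lambda}h-\sigma(z_s)\Big)ds.$$
Then $v_0=W_\zeta\varphi_0$ and $g_t=O_{\mathcal S}(1)$. By (7),
$$i\dot g_t=\widehat{H^{(2)}_{z_t}}g_t+\varepsilon\hat b_tU_tg=\Big(\widehat{H^{(2)}_{z_t}}+\varepsilon\hat b_t\Big)g_t+O_{\mathcal S}(h).$$
Together with (3) and (13), this gives
$$ih\,\dot v_t=(\mathbf H-T\cdot\lambda)v_t+W_{z_t}O_{\mathcal S}(h^2).$$
By (11) and (12), the pairing of the right side with $u$ is $O(\rho^2)M(\zeta_t)$. Hence
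$$|\langle v_1,u\rangle-\langle v_0,u\rangle|\le C\,\frac{\rho^2}h\int_0^1M(\zeta_t)\,dt.\tag{14}$$

**Step 3. The return.** We have $z_1=z$ and $\theta_1+\frac\pi2\mu(T)=\Theta$. So Lemma 2 gives
$$v_1=e^{i\Theta}\Big(v_0-i\sum_j\varepsilon W_z\hat\ell_j\hat d_jg\Big).$$
Since $p_j(z)=0$, formula (2) gives
$$\varepsilon W_z\hat\ell_j\hat d_jg=A_jW_z\hat d_jg+W_zO_{\mathcal S}(h).$$
Therefore, by (11) and (12),
$$\langle v_1,u\rangle=e^{i\Theta}\langle v_0,u\rangle+O(\rho)M(\zeta).$$
Combine this with (14), and note that $\rho\le\rho^2/h$. For every $\zeta\in\Omega$ we obtain
$$|e^{i\Theta}-1|\;|\langle W_\zeta\varphi_0,u\rangle|\le C\,\frac{\rho^2}h\Big(M(\zeta)+\int_0^1M(\Phi^{tT}\zeta)\,dt\Big).$$

The auxiliary choices $z$ and $B$ do not appear in this inequality. Take its norm in $L^2(\Omega,d_h\zeta)$. By Lemma 1, the left side has norm at least $\sqrt c\,|e^{i\Theta}-1|$. The flow preserves volume and $\int M^2\,d_h\zeta\le C$, so the right side has norm at most $C\rho^2/h$. This proves (10), and with it the theorem. ∎

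## 6. Remarks on the hypotheses

**Commutativity.** We used only that the principal symbols Poisson commute. Estimate (b) also holds for normalized joint quasimodes with $\|(P_j-\lambda_j)u\|=O(h^2)$. Indeed, the concentration estimate of Lemma 1 needs only $\|P_ju\|=O(\varepsilon)$, and in Step 1 one adds $h^{-2}(P_j-\lambda_j)u$ to $r_j$.

**The condition at infinity.** Hypothesis (H0) was used only to obtain (8). The rest of the proof works for any tempered weight $m\ge1$.

Estimate (8) also holds in any other setting where the functional calculus used in [AC] is valid. Suppose that $\theta(P)=\operatorname{Op}(\theta\circ p)+O(h)$ for a cutoff $\theta$ of small support, equal to $1$ near $0$. The spectral theorem gives $\|(1-\theta(P))u\|\le C\sum\|P_ju\|$, and (8) follows with $\chi=\theta\circ p$.

Some condition at infinity is necessary. Take $n=2$, $k=1$ and $a=1+x_1^2\xi_1^2x_2^2$. Then
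$$\operatorname{Op}(a)=1+x_2^2\big(\operatorname{Op}(x_1\xi_1)^2-h^2/4\big).$$
Since $\operatorname{Op}(x_1\xi_1)$ generates the dilations in $x_1$, this operator is essentially self-adjoint with spectrum $\mathbb R$. Let $q_0=\psi|z|^2+(1-\psi)a$, where $\psi\in C_c^\infty(\mathbb R^4;[0,1])$ equals $1$ on the unit ball. Then $\operatorname{Op}(q_0)$ satisfies (H1)–(H4) at $E_0=1/2$. But it is a compact perturbation of $\operatorname{Op}(a)$, so its spectrum is also $\mathbb R$.
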